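\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\sph}{\overline{\mathbb C}}

\title{A short proof of the description of invariant subspaces
of the generalized backward shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of O.~A.~Ivanova,
S.~N.~Melikhov and Yu.~N.~Melikhov that lists the closed invariant subspaces of
the generalized backward shift on the space of functions holomorphic in a simply
connected domain. The subspaces are sorted by dimension. Cramer's rule
identifies the finite-dimensional ones, and Liouville's theorem shows that the
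others are determined by their common zeros. The cyclicity criterion on which
the original proof rests is not used, and is recovered as a corollary.

\medskip
{\bf Keywords:} invariant subspace, backward shift, Pommiez operator,
Cauchy transform
\end{abstract}

\section*{Introduction}

Let $\Omega\subset\CC$ be a simply connected domain with $0\in\Omega$, and let
$H(\Omega)$ be the Fr\'echet space of holomorphic functions on $\Omega$. Fix
$g\in H(\Omega)$ with $g(0)=1$. The generalized backward shift, or Pommiez
operator, is the continuous operator
$$
Df(z):=\frac{f(z)-f(0)g(z)}{z},\qquad f\in H(\Omega).
$$
(In \cite{IMM}, $g$ and $D$ are written $g_0$ and $D_{0,g_0}$.) Our subject is
the family of closed subspaces $S$ with $DS\subset S$. A function that lies in
no such subspace other than $H(\Omega)$ is called cyclic.

For $g\equiv1$, cyclic vectors in $H(\Omega)$ were studied by M.~G.~Khaplanov,
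Yu.~A.~Kaz'min and N.~E.~Linchuk; references are given in \cite{IMM}. The
corresponding theory in the Hardy space is due to R.~Douglas, H.~Shapiro and
A.~Shields \cite{DSS}. Yu.~S.~Linchuk \cite{L} found the cyclic vectors of $D$
for zero-free $g$, and O.~A.~Ivanova and S.~N.~Melikhov \cite{IM15} found them
for arbitrary $g$. Related results for spaces of entire functions appear in
\cite{IM16,IM22,ABBH}.

The closed $D$-invariant subspaces of $H(\Omega)$ were determined by
O.~A.~Ivanova, S.~N.~Melikhov and Yu.~N.~Melikhov \cite[Theorems 2--4]{IMM}.
Their proof, the only earlier one we know, starts from the cyclicity criterion
of \cite{IM15}. To pass from single functions to subspaces, it constructs
extremal functions with prescribed zeros inside a given subspace, and it
isolates the partial fractions of rational functions by applying polynomials in
$D$. It also draws on the theorems of Runge and Weierstrass and on the
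Silva--K\"othe--Grothendieck duality.

We prove the same result without any of these tools. Theorem~\ref{main} gives
the classification in a form that does not depend on whether $g$ has zeros or
whether $\Omega=\CC$. Theorems \ref{general} and \ref{plane} restate it in the
terms of \cite{IMM}. The proof consists of two lemmas. Lemma~\ref{fin} reads off
a finite-dimensional invariant subspace $S$ from the polynomial
$\det(I-zD|_S)$. Lemma~\ref{inf} treats an infinite-dimensional $S$ by applying
one annihilating measure to all of $S$ at once. Beyond linear algebra and
elementary function theory, we use only the Hahn--Banach theorem and the Riesz
representation theorem.

The individual devices have a history. Writing a function from a backward shift
invariant subspace as a quotient of two Cauchy transforms is standard in the
theory of pseudocontinuation \cite{DSS,ARR}. A.~Aleman, A.~Baranov, Yu.~Belov
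and H.~Hedenmalm \cite[proof of Theorem 1.1]{ABBH} use such a quotient, for
$g\equiv1$, to prove that invariant subspaces of certain Fock-type spaces are
finite-dimensional. This is the closest precedent for Step~2 of
Lemma~\ref{inf}. An analogue of the identity in Step~1 is used to cancel poles,
as in our Step~3, in \cite[proof of Theorem 19]{IM16}; see also the de~Branges
type argument in \cite[\S\,4]{ABBH}. The determinant in Lemma~\ref{fin} comes
from the classical proof that a linear recurrence has a rational generating
function. Our contribution is to show that, combined, these devices give the
whole classification directly.

\section{Preliminaries and auxiliary results}

Throughout, $\Omega$ and $g$ are as in the Introduction, and ``invariant''
means $D$-invariant. A subspace is \emph{proper} if it differs from $\{0\}$ and
$H(\Omega)$. We write $\sph$ for the Riemann sphere, $\CC(z)$ for the rational
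functions, and $\CC[z]_n$ for the polynomials of degree at most $n$, with
$\CC[z]_{-1}=\CC[z]_{-\infty}=\{0\}$. The definition of $D$ will be used in the
form
\begin{equation}\label{def}
f=f(0)g+zDf .
\end{equation}

A \emph{multiplicity variety} in $\Omega$ is a set $W$, possibly empty, of
pairs $(\lambda,m_\lambda)$, where $m_\lambda$ are positive integers and the
points $\lambda\in\Omega$ are distinct and do not accumulate in $\Omega$. The
functions that vanish at each $\lambda$ to order at least $m_\lambda$ form a
closed subspace $S(W)$ of $H(\Omega)$; in particular $S(\emptyset)=H(\Omega)$.
We denote by $W(h)$ the variety of zeros of a function $h\ne0$, and by $W(S)$
the variety of common zeros of a subspace $S\neq\{0\}$, each zero taken with its
least multiplicity over $S$. The relation $W\prec W(g)$ means that $g\in S(W)$.

\subsection{Finite-dimensional subspaces}

Call a pair $(q,N)$ \emph{admissible} if $N\ge0$ is an integer and $q$ is a
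polynomial with $q(0)=1$, $\deg q\le N$ and $g/q\in H(\Omega)$. For such a pair
put
$$
E(q,N):=\frac gq\,\CC[z]_{N-1}.
$$

\begin{lemma}\label{fin}
The invariant subspaces of finite dimension $N$ are exactly the spaces $E(q,N)$
with $(q,N)$ admissible.
\end{lemma}

\begin{proof}
We may assume $N\ge1$. The space $E(q,N)$ has dimension $N$. It is invariant,
since for $r\in\CC[z]_{N-1}$
$$
D\Bigl(\frac gq\,r\Bigr)=\frac gq\cdot\frac{r-r(0)q}{z}\in E(q,N).
$$

Conversely, let $F=(f_1,\dots,f_N)^{\top}$ be a basis of an invariant subspace
$S$. Then $DF=AF$ for a constant matrix $A$, and \eqref{def} reads
$$
(I-zA)F(z)=g(z)F(0).
$$
The polynomial $q(z):=\det(I-zA)$ satisfies $q(0)=1$ and $\deg q\le N$, and the
cofactors of $I-zA$ have degree at most $N-1$. By Cramer's rule,
$S\subset\frac gq\CC[z]_{N-1}$. Both spaces have dimension $N$, so they are
equal. In particular $g/q\in S\subset H(\Omega)$.
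\end{proof}

\subsection{Infinite-dimensional subspaces}

\begin{lemma}\label{inf}
If $S$ is a closed invariant subspace of infinite dimension, then $S=S(W(S))$.
\end{lemma}

\begin{proof}
Clearly $S\subset S(W(S))$. By the Hahn--Banach theorem, it suffices to show
that a continuous linear functional vanishing on $S$ also vanishes on
$S(W(S))$. The functional is bounded with respect to the supremum norm on some
compact set $K\subset\Omega$, so it is given by a complex measure $\mu$ on $K$.
Let $U$ be the component of $\sph\setminus K$ that contains $\infty$. Since
$\Omega$ is simply connected, $\sph\setminus\Omega$ is connected and therefore
lies in $U$. Thus
\begin{equation}\label{cover}
\Omega\cup U=\sph .
\end{equation}

For $h\in H(\Omega)$ define the holomorphic functions
$$
T_h(z):=\int\frac{h(t)-h(z)}{t-z}\,d\mu(t)\quad(z\in\Omega),\qquad
C_h(z):=\int\frac{h(t)}{t-z}\,d\mu(t)\quad(z\in U),
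$$
where the first integrand is $h'(z)$ for $t=z$, and $C_h(\infty)=0$. Put
$$
R_h:=T_h-\frac hg\,T_g .
$$
This function is meromorphic in $\Omega$, holomorphic at $0$, and linear in
$h$. On $\Omega\cap U$ we have $T_h=C_h-hC_1$ and $T_g=C_g-gC_1$, whence
\begin{equation}\label{glue}
R_h=C_h-\frac hg\,C_g\qquad\text{on }\Omega\cap U .
\end{equation}

\emph{Step 1: $R_f=0$ for every $f\in S$.}
From $th(t)-zh(z)=z(h(t)-h(z))+(t-z)h(t)$ we get $T_{zh}=zT_h+\int h\,d\mu$.
Hence $R_{zh}=zR_h$ for $h\in S$. Also $R_g=0$. For $f\in S$, therefore,
\eqref{def} gives
$$
R_f=zR_{Df}=z^2R_{D^2f}=\cdots .
$$
So $R_f$ vanishes to infinite order at $0$, and hence identically.

\emph{Step 2: $C_g=0$.}
Suppose not. As $U$ is connected, the zeros of $C_g$ are then isolated. Let
$f\in S$. By Step~1 and \eqref{glue}, the function $f/g$ on $\Omega$ and the
function $C_f/C_g$ on $U$ agree on $\Omega\cap U$. So $f/g$ extends to a
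meromorphic function on $\sph$.

Shrinking the open cover \eqref{cover}, choose compact sets $K_1\subset\Omega$
and $K_2\subset U$ with $K_1\cup K_2=\sph$. The poles of $f/g$, counted with
multiplicity, are among the finitely many zeros of $g$ in $K_1$ and of $C_g$ in
$K_2$. These zeros do not depend on $f$. A meromorphic function on $\sph$ is
determined up to an additive constant by its principal parts, so the functions
$f/g$, $f\in S$, form a finite-dimensional space. This contradicts
$\dim S=\infty$.

\emph{Step 3: $\int h\,d\mu=0$ for every $h\in S(W(S))$.}
Given $\lambda\in\Omega$, choose $f\in S$ with the least order of vanishing at
$\lambda$. Then $h/f$ is holomorphic at $\lambda$. By Step~1, $T_g/g=T_f/f$, so
$R_h=T_h-(h/f)T_f$ is holomorphic at $\lambda$. Thus $R_h\in H(\Omega)$.

By Step~2 and \eqref{glue}, $R_h=C_h$ on $\Omega\cap U$. So $C_h$ extends to a
holomorphic function on $\sph$ that vanishes at $\infty$. Liouville's theorem
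gives $C_h=0$, and $\int h\,d\mu=-\lim_{z\to\infty}zC_h(z)=0$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $\Omega\subset\CC$ be a simply connected domain containing $0$, and let
$g\in H(\Omega)$, $g(0)=1$. The closed $D$-invariant subspaces of $H(\Omega)$
are exactly
\begin{itemize}
\item[(a)] the finite-dimensional spaces $E(q,N)$, with $(q,N)$ admissible;
\item[(b)] the infinite-dimensional spaces $S(W)$, with $W\prec W(g)$.
\end{itemize}
\end{theorem}

\begin{proof}
The finite-dimensional case is Lemma~\ref{fin}. If $W\prec W(g)$, then $S(W)$
contains $gH(\Omega)$ and so has infinite dimension. It is invariant, because
$g\in S(W)$ and $0$ is not a point of $W$.

Conversely, let $S$ be closed, invariant and infinite-dimensional. By
Lemma~\ref{inf}, $S=S(W(S))$. Take a nonzero $h\in S$, and let $m\ge0$ be its
order of vanishing at $0$. Then $f:=D^mh=h/z^m$ lies in $S$, and $f(0)\ne0$.
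By \eqref{def}, $g=(f-zDf)/f(0)\in S(W(S))$, that is, $W(S)\prec W(g)$.
\end{proof}

This completes the classification. To put it in the form given in \cite{IMM},
we only have to separate the roots of $q$ in $\Omega$ from those outside.

\subsection{The description by zeros and poles}

We recall the notation of \cite{IMM}. Let $\mathcal D(g)$ be the set of
polynomials $p$ with $p(0)=1$, all roots in $\Omega$, and $g/p\in H(\Omega)$.
The letter $\Upsilon$ denotes a finite, possibly empty, set of pairs
$(\lambda,n_\lambda)$ with distinct $\lambda\in\CC\setminus\Omega$ and positive
integers $n_\lambda$. Put
$$
\CC^-_\Upsilon(z):=\operatorname{span}\{(z-\lambda)^{-k}\mid
(\lambda,n_\lambda)\in\Upsilon,\ 1\le k\le n_\lambda\}.
$$
For a given $p\in\mathcal D(g)$, a function has at most one representation
\begin{equation}\label{rep}
f=\frac gp\,r+g\rho
\end{equation}
in which $r$ is a polynomial and $\rho$ is a rational function with
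$\rho(\infty)=0$ and no poles in $\Omega$. Indeed, if $r/p+\rho=0$, then $\rho$
has no poles at all, so $\rho=0$ and $r=0$.

A proper closed invariant subspace $S\subset g\,\CC(z)$ is described in
\cite{IMM} by three parameters. The first is the polynomial
$p_S\in\mathcal D(g)$ with $W(S)=W(g/p_S)$. This condition fixes the roots of
$p_S$ with their multiplicities, so $p_S$ is unique. Write each $f\in S$ in the
form \eqref{rep} with $p=p_S$. Then $n(S)$ is the largest degree of $r$, where
$\deg0=-\infty$, and $\Upsilon(S)$ consists of the poles of the functions
$\rho$, each with its largest order. The existence and finiteness of these
parameters are part of the next theorem, which contains
\cite[Theorems 2 and 3]{IMM}.

\begin{theorem}\label{general}
Let $\Omega$ and $g$ be as in Theorem~\ref{main}.
\begin{itemize}
\item[(i)] If $W\prec W(g)$ is nonempty, then $S(W)$ is a proper closed
invariant subspace.
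\item[(ii)] Let $p\in\mathcal D(g)$, and let $n$ be $-\infty$ or an integer
with $n\ge\max(0,\deg p-1)$. For every $\Upsilon$, the space
$\frac gp\CC[z]_n+g\,\CC^-_\Upsilon(z)$ is closed and invariant. It is proper
if and only if $n\ne-\infty$ or $\Upsilon\ne\emptyset$.
\item[(iii)] If $S$ is a proper closed invariant subspace, then either
$S=S(W(S))$ with $\emptyset\ne W(S)\prec W(g)$, or $S\subset g\,\CC(z)$ and
$$
S=\frac g{p_S}\,\CC[z]_{n(S)}+g\,\CC^-_{\Upsilon(S)}(z),
$$
with parameters as in {\rm(ii)}.
\item[(iv)] If $g$ has no zeros in $\Omega$, then every proper closed invariant
subspace $S$ equals $g\bigl(\CC[z]_{n(S)}+\CC^-_{\Upsilon(S)}(z)\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
To a triple $(p,n,\Upsilon)$, with $p\in\mathcal D(g)$ and an integer
$n\ge\deg p-1$, assign
$$
v:=\prod_{(\lambda,n_\lambda)\in\Upsilon}(1-z/\lambda)^{n_\lambda},\qquad
q:=pv,\qquad N:=n+1+\deg v .
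$$
The pair $(q,N)$ is admissible. Every admissible pair arises in this way: let
$p$ collect the roots of $q$ in $\Omega$, and $v$ the others. By partial
fractions, $\CC^-_\Upsilon(z)=\frac1v\CC[z]_{\deg v-1}$. Consequently
\begin{equation}\label{split}
E(q,N)=\frac gp\,\CC[z]_n\oplus g\,\CC^-_\Upsilon(z).
\end{equation}
Indeed, both summands lie in $E(q,N)$, the sum is direct by the uniqueness in
\eqref{rep}, and the dimensions add up to $N$. The value $n=-1$ can occur only
with $p=1$, and it gives the same space as $n=-\infty$ with any $p$.

Now (i) and (ii) follow from Theorem~\ref{main} and \eqref{split}. In (iii), an
infinite-dimensional $S$ satisfies the first alternative, by
Theorem~\ref{main} and its proof. Otherwise $S=E(q,N)$ with $N\ge1$. Then
$W(S)=W(g/q)=W(g/p)$, so $p_S=p$. From \eqref{split} we read off
$\Upsilon(S)=\Upsilon$ and $n(S)=n$, with $-1$ replaced by $-\infty$. Finally,
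if $g$ has no zeros, then the first alternative in (iii) is impossible and
$\mathcal D(g)=\{1\}$. This gives (iv).
\end{proof}

\subsection{The whole plane and two corollaries}

For $\Omega=\CC$ the set $\Upsilon$ is necessarily empty, and
Theorem~\ref{general} becomes \cite[Theorem 4]{IMM}.

\begin{theorem}\label{plane}
Let $g$ be entire, $g(0)=1$. The proper closed invariant subspaces $S$ of
$H(\CC)$ are exactly the spaces $S(W)$ with $\emptyset\ne W\prec W(g)$ and the
spaces $\frac gp\CC[z]_n$ with $p\in\mathcal D(g)$, $n\ge\max(0,\deg p-1)$. In
the first case $S=S(W(S))$, and in the second $p=p_S$ and $n=n(S)$. If $g$ has
no zeros, the list reduces to the spaces $g\,\CC[z]_n$, $n\ge0$.
\end{theorem}

\begin{remark}
In the arXiv text of \cite[Theorem 4\,(v)]{IMM}, the inclusion
$S\subset g_0\CC[z]$ is a misprint for $S\subset g_0\CC(z)$. For example, the
constants form an invariant subspace when $g=1-z$.
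\end{remark}

The cyclicity criterion of \cite{IM15} now follows from the classification.

\begin{corollary}
Let $\Omega$ and $g$ be as in Theorem~\ref{main}. A function $f\in H(\Omega)$
is cyclic for $D$ if and only if $f/g$ is not rational and $f$ has no zero in
common with $g$.
\end{corollary}

\begin{proof}
A function lies in some $S(W)$ with $\emptyset\ne W\prec W(g)$ exactly when it
shares a zero with $g$. If $f\in E(q,N)$, then $f/g$ is rational. Conversely,
let $f/g=r/q$ with coprime polynomials $r$ and $q$, and choose polynomials
$a,b$ with $ar+bq=1$. Then $g/q=af+bg\in H(\Omega)$. In particular $q(0)\ne0$,
and we may assume $q(0)=1$. So $f\in E(q,N)$ for large $N$. It remains to apply
Theorem~\ref{main}.
\end{proof}

An operator is \emph{unicellular} if its closed invariant subspaces are totally
ordered by inclusion. We also recover \cite[Corollary 2]{IMM}.

\begin{corollary}
Let $\Omega$ and $g$ be as in Theorem~\ref{main}. Then $D$ is unicellular
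precisely when $g$ is zero-free and $\Omega=\CC$.
\end{corollary}

\begin{proof}
Under these conditions the subspaces in Theorem~\ref{plane} form a chain.
Otherwise there is a point $\lambda\ne0$ that is a zero of $g$ or lies in
$\CC\setminus\Omega$. Then $E(1,1)$ and $E(1-z/\lambda,1)$ are distinct
invariant subspaces of dimension one.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABBH}
A.~Aleman, A.~Baranov, Yu.~Belov, H.~Hedenmalm,
\emph{Backward shift and nearly invariant subspaces of Fock-type spaces},
arXiv:2007.06107.

\bibitem{ARR}
A.~Aleman, S.~Richter, W.~T.~Ross,
\emph{Pseudocontinuations and the backward shift},
Indiana Univ. Math. J. \textbf{47} (1998), 223--276.

\bibitem{DSS}
R.~G.~Douglas, H.~S.~Shapiro, A.~L.~Shields,
\emph{Cyclic vectors and invariant subspaces for the backward shift operator},
Ann. Inst. Fourier \textbf{20} (1970), no.~1, 37--76.

\bibitem{IM15}
O.~A.~Ivanova, S.~N.~Melikhov,
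\emph{On the orbits of analytic functions with respect to a Pommiez type
operator}, Ufa Math. J. \textbf{7} (2015), no.~4, 71--75.

\bibitem{IM16}
O.~A.~Ivanova, S.~N.~Melikhov,
\emph{On the completeness of orbits of a Pommiez operator in weighted
(LF)-spaces of entire functions}, arXiv:1608.03850.

\bibitem{IM22}
O.~A.~Ivanova, S.~N.~Melikhov,
\emph{Cyclic vectors and invariant subspaces of the backward shift operator in
Schwartz modules}, Funktsional. Anal. i Prilozhen. \textbf{56} (2022), no.~3,
39--51 (in Russian).

\bibitem{IMM}
O.~A.~Ivanova, S.~N.~Melikhov, Yu.~N.~Melikhov,
\emph{Invariant subspaces of a generalized backward shift operator and rational
functions}, arXiv:2005.01596 (in Russian).

\bibitem{L}
Yu.~S.~Linchuk,
\emph{Cyclical elements of operators which are left-inverses to multiplication
by an independent variable}, Methods Funct. Anal. Topology \textbf{12} (2006),
no.~4, 384--388.

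\end{thebibliography}

\end{document}
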